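# Optimal Dispersal in the Two-Graphs Moran Process

Claude

*Autonomous unpublished manuscript*

## Abstract

In the *Two-Graphs Moran process*, mutants of fitness $r$ compete with residents of fitness $1$ for $n$ nodes, and each type disperses its offspring along its own graph. Success is measured by the *fixation probability*, the chance that one randomly placed mutant takes over. We study whether any dispersal graph can beat the complete graph. Tkadlec, Kaveh, Chatterjee and Nowak asked whether, for $r=1$, every other undirected graph invades the complete graph with probability below $1/n$, and is invaded by it with probability above $1/n$. We answer both questions affirmatively for every $n$. The non-strict inequalities hold for all weighted directed graphs, and we determine the cases of equality. We then treat advantageous mutants. For every $r\ge1$, no dispersal graph invades a well-mixed population with probability above Moran's classic value. The proofs rest on an exact identity that expresses the gap to the well-mixed fixation probability through convex potentials of the occupation measure.

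## 1 Introduction

The fate of a new trait depends both on how fast its carriers reproduce and on where their offspring land. An offspring that displaces a relative gains nothing for its type. Such competition among kin can favor dispersal even in a uniform, stable habitat [Hamilton and May, 1977].

The standard model of competition in a finite population is the *Moran process* [Moran, 1958], extended to graphs by Lieberman *et al.* [2005]. An agent is chosen with probability proportional to its fitness, and a copy of it overwrites a random neighbor. Much is known about how the graph affects selection [Allen *et al.*, 2017; Galanis *et al.*, 2017] and about approximating the fixation probability [Díaz *et al.*, 2014]. In these works both types share one graph, so dispersal itself is not under selection.

Melissourgos *et al.* [2022] gave each type its own graph and viewed the resulting process as a game whose strategies are graphs. From bounds for families such as stars and circulants, they conjectured that the complete graph is the most beneficial one for both players. Tkadlec *et al.* [2023] showed that this needs care. Adding edges to the mutant graph can lower the fixation probability, and the complete graph is not a best response to every opponent. They left open whether it is the unique best response *to itself* when $r=1$, on either side. They proved this against the graph with one missing edge, and checked it numerically against all connected graphs on six nodes.

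Here we solve their problem for all population sizes, and we extend its mutant side to all advantageous mutants.

**Contributions.** Call a weighted directed graph *pair-uniform* if, for every two nodes, the two dispersal probabilities between them sum to $2/(n-1)$. The complete graph is the only undirected, unweighted example.

1. For $r=1$, a well-mixed mutant invades any resident graph with probability at least $1/n$ (Theorem 1).
2. For every $r\ge1$, any mutant graph invades a well-mixed population with probability at most Moran's value (Theorem 2).
3. In both results, equality holds exactly for pair-uniform graphs. Hence two complete graphs form the unique equilibrium of the neutral game on undirected graphs (Corollary 1).

We do not prove the analogue of (1) for $r\ne1$, or of (2) for $r<1$. The proofs of two analytic lemmas are in the Appendix.

**Technical Challenges.** The proofs must overcome three obstacles.

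1. Step-by-step domination fails. If the mutants form an independent set, they waste fewer offspring than on the complete graph. We therefore compare entire occupation measures.
2. The bounds are exact, so no error term is affordable. We use one potential for each number of mutants, and link consecutive potentials by a differential relation that cancels the terms of unknown sign.
3. For Theorem 2, one adverse term survives, arising from states with a single mutant. We absorb it using a Han-type entropy inequality on pairs and triples of nodes.

## 2 Preliminaries

We first define the process, and then the chain that we use to analyze both directions of invasion.

**Dispersal kernels.** Let $V$ be a set of $n$ nodes. A *kernel* is a nonnegative matrix $W$ on $V$ with zero diagonal and unit row sums. An undirected graph without isolated nodes gives the kernel with $W(u,v)=1/\deg(u)$ on its edges. The complete graph gives $K(u,v)=1/(n-1)$. We call $W$ *pair-uniform* if
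$$W(u,v)+W(v,u)=\frac{2}{n-1}\qquad\text{for all }u\neq v.$$
Regular tournaments are directed examples. For $n=2$ the only kernel is $K$, so we assume $n\ge3$.

**The Two-Graphs Moran process.** Mutants have fitness $r$ and kernel $W_M$, and residents have fitness $1$ and kernel $W_R$. In each step, a node $u$ is drawn proportionally to fitness. It passes its type to a node drawn from row $u$ of the kernel of that type. We write $\operatorname{fp}_r(W_M,W_R)$ for the probability that one uniformly placed mutant eventually occupies $V$. With $[m]=1+r+\dots+r^{m-1}$, Moran's value is
$$\mu=\operatorname{fp}_r(K,K)=\frac{r^{n-1}}{[n]}.$$

**The $W$-chain.** Suppose that a type with fitness $r$ and kernel $W$ competes with a type with fitness $1$ and kernel $K$. Let $S$ be the set held by the first type, and call $k=|S|$ its *level*. We let each agent reproduce at a rate equal to its fitness, which does not change the absorption probabilities. Then:

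- each $v\notin S$ joins $S$ at rate $r\sum_{u\in S}W(u,v)$;
- each $v\in S$ leaves $S$ at rate $(n-k)/(n-1)$.

For every $W$, this chain is absorbed at $\emptyset$ or $V$ in finite expected time. Define
$$w(S)=\sum_{u,v\in S}W(u,v),\qquad b(S)=k-w(S),\qquad d_k=\frac{k(n-k)}{n-1}.$$
The level rises at rate $rb(S)$ and falls at rate $d_k$. The *excess*
$$e(S)=d_k-b(S)=w(S)-\frac{k(k-1)}{n-1}$$
measures how much more weight is spent inside $S$ than under $K$. It sums to zero on each level and vanishes on singletons. It vanishes on all pairs exactly when $W$ is pair-uniform, and in that case it vanishes everywhere.

**Occupation measure.** Start the chain from the uniform distribution $\sigma$ on level $i$, and let $p$ be the probability of absorption at $V$. For $i=1$ we have $p=\operatorname{fp}_r(W,K)$. For $i=n-1$ and $r=1$ we have $p=1-\operatorname{fp}_1(K,W)$.

From now on, sums over states range over non-absorbing states. Let $G(S)$ be the expected time spent at $S$. Writing $q(T,S)$ for the jump rates and $q(S)=rb(S)+d_k$, we have the balance equations
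$$G(S)\,q(S)=\sigma(S)+\sum_T G(T)\,q(T,S).\tag{1}$$
This linear system is nonsingular for every $W$, so $G$ and $p$ depend continuously on $W$.

**The well-mixed reference.** For $W=K$, the level is a birth–death chain with rates $rd_k$ and $d_k$. Let $f_k$ be its probability of reaching $n$ from $k$. Then $f_1=\mu$ and
$$\Delta_k:=f_{k+1}-f_k=\mu r^{-k}.$$
By symmetry, the occupation measure for $W=K$ has a constant value $\pi_k>0$ on level $k$. The expected number of downward jumps from level $k$ is $D_k=d_k\binom nk\pi_k$, and that of upward jumps is $rD_k$. Counting crossings between levels gives
$$D_1=1-f_i,\qquad rD_k-D_{k+1}=f_i-\mathbf 1[k<i].\tag{2}$$
We set $\beta_1=1$ and, for $2\le k\le n-1$,
$$\beta_k=1+\frac{\pi_{k-1}}{\pi_k}=1+\frac{D_{k-1}}{D_k}\cdot\frac{n-k}{k-1}.\tag{3}$$
For a general kernel, our main object is the *relative occupation* $g(S)=G(S)/\pi_{|S|}$. We write $\mathbb E_k$ for the uniform average over level $k$.

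## 3 An Identity for the Fixation Probability

The gap between $W$ and $K$ is a weighted total of the excess accumulated by the chain.

**Lemma 1.** $f_i-p=r\sum_S G(S)\,e(S)\,\Delta_{|S|}$. In particular, $p=f_i$ if $W$ is pair-uniform.

*Proof.* At a state $S$ of level $k$, the function $S\mapsto f_{|S|}$ has drift $rb(S)\Delta_k-d_k\Delta_{k-1}=-re(S)\Delta_k$. It starts at $f_i$, and its expected final value is $p$. ∎

The excess takes both signs, so we rewrite this sum. A *potential* is a convex function $\Psi$ that is $C^1$ on $[0,\infty)$ and $C^2$ on $(0,\infty)$, with $\Psi(1)=\Psi'(1)=0$. Its Bregman divergence is
$$B_\Psi(a,t)=\Psi(a)-\Psi(t)-\Psi'(t)(a-t)\ \ge 0.$$
Take potentials $\Psi_1,\dots,\Psi_{n-1}$, and set $\Psi_0=\Psi_n=0$. Define $\Psi_1^+=\Psi_2$ and, for $2\le k\le n-1$,
$$\Psi_k^+(t)=\Psi_k(t)+\beta_k\big(t\Psi_k'(t)-\Psi_k(t)\big)-\Delta_k(t-1).$$
Equivalently, $\Psi_k^+(1)=0$ and
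$$(\Psi_k^+)'(t)=\Psi_k'(t)+\beta_k\,t\,\Psi_k''(t)-\Delta_k.\tag{4}$$
For $1\le k\le n-1$, put
$$
\begin{aligned}
\mathcal E_k&=\sum_{|S|=k}\Big(\sigma(S)\,B_{\Psi_k}(1,g(S))+\sum_T\pi_{|T|}\,q(T,S)\,B_{\Psi_k}(g(T),g(S))\Big),\\
\mathcal A_k&=r\pi_k\sum_{|S|=k}b(S)\,(\Psi_k^+-\Psi_{k+1})(g(S)),\\
R_k&=(r+1)\Psi_k-r\Psi_k^+-\Psi_{k-1}.
\end{aligned}
$$

**Lemma 2.** For every kernel and every choice of potentials,
$$f_i-p=\sum_{k=1}^{n-1}\Big(\mathcal E_k+\mathcal A_k+D_k\,\mathbb E_kR_k(g)\Big).$$

We always have $\mathcal E_k\ge0$, and the functions $\Psi_k^+-\Psi_{k+1}$ and $R_k$ do not depend on $W$. Thus the lemma turns a statement about all kernels into inequalities in one real variable. Its proof adapts the familiar relative entropy computation for linear evolution equations (see, e.g., [Michel *et al.*, 2005]). Here the potential varies with the level, and the reference measure belongs to a different chain.

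*Proof.* Let $|S|=k$. The rates into $S$ from level $k-1$ sum to $rw(S)$, and the rates from level $k+1$ do not depend on $W$. Since $\pi$ solves (1) for $W=K$,
$$\sigma(S)+\sum_T\pi_{|T|}\,q(T,S)-\pi_k\,q(S)=r\pi_k\beta_k\,e(S).\tag{5}$$
Write $\Gamma_k(t)=t\Psi_k'(t)-\Psi_k(t)$, so that
$$a\Psi_k'(t)=\Psi_k(a)+\Gamma_k(t)-B_{\Psi_k}(a,t).$$
Multiply (1) by $\Psi_k'(g(S))$, and apply this formula with $t=g(S)$ and $a=g(S)$, $a=1$, $a=g(T)$. Summing over $S$ and using (5), we get
$$\sum_k\mathcal E_k=\sum_k\sum_{|S|=k}\pi_k\Big[rb(S)(\Psi_{k+1}-\Psi_k)+d_k(\Psi_{k-1}-\Psi_k)+re(S)\beta_k\Gamma_k\Big](g(S)).$$
On level 1 the excess is zero. On the other levels, substitute $\beta_k\Gamma_k(t)=\Psi_k^+(t)-\Psi_k(t)+\Delta_k(t-1)$. The terms with $\Delta_k$ add up to $f_i-p$, by Lemma 1 and because $e$ sums to zero on each level. As $e(S)=d_k-b(S)$, the rest of the bracket equals $-rb(S)(\Psi_k^+-\Psi_{k+1})-d_kR_k$. Rearranging gives the claim. ∎

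## 4 Invasion by Well-Mixed Mutants

For a neutral, well-mixed mutant, a single power function makes every $R_k$ vanish.

**Theorem 1.** For every kernel $W$, we have $\operatorname{fp}_1(K,W)\ge 1/n$, with equality if and only if $W$ is pair-uniform.

*Proof.* Take $r=1$ and $i=n-1$, so that $f_i-p=\operatorname{fp}_1(K,W)-1/n$. We have $\Delta_k=1/n$, and (2) and (3) give $D_k=k/n$ and $\beta_k=n/k$. Let
$$\Theta(t)=\int_1^t(x^{1/n}-1)\,dx,\qquad \Psi_k=\frac kn\,\Theta\quad(1\le k\le n-1).$$
By (4), for $k\ge 2$,
$$(\Psi_k^+)'(t)=\frac kn(t^{1/n}-1)+\frac{t^{1/n}}n-\frac1n=\frac{k+1}n\,\Theta'(t).$$
Hence $\Psi_k^+=\frac{k+1}{n}\Theta$ for all $1\le k\le n-1$. It follows that $R_k=0$ and $\mathcal A_k\ge0$, and Lemma 2 gives $f_i-p\ge\sum_k\mathcal E_k\ge0$.

Suppose that equality holds. Then every $\mathcal E_k$ vanishes. Since $\Theta$ is strictly convex, the terms with $\sigma$ give $g=1$ on level $n-1$. All downward jumps have positive rate, so $g=1$ on every level. Comparing (1) with (5) yields $e\equiv0$. The converse is part of Lemma 1. ∎

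## 5 Invasion of Well-Mixed Residents

We now let the mutant choose its kernel, and allow it a fitness advantage.

**Theorem 2.** For every $r\ge1$ and every kernel $W$,
$$\operatorname{fp}_r(W,K)\le\mu=\frac{r^{n-1}}{1+r+\dots+r^{n-1}},$$
with equality if and only if $W$ is pair-uniform.

It is enough to understand the case of equality.

**Lemma 3.** If $r\ge 1$ and $\operatorname{fp}_r(W,K)=\mu$, then $W$ is pair-uniform.

We derive the theorem and its consequences first, and prove the lemma afterwards.

*Proof of Theorem 2.* Pair-uniform kernels attain $\mu$ by Lemma 1. Let $W$ be any other kernel. The average of $W(u,v)+W(v,u)$ over all pairs is $2/(n-1)$, so some pair $\{u,v\}$ exceeds this value.

Let $W_0$ be the kernel in which $u$ sends all its weight to $v$, and every other node sends all its weight to $u$. Under $W_0$, a node $x\notin\{u,v\}$ never receives a mutant offspring. Fixation therefore requires starting at $x$, and even then it is not certain. Thus $\operatorname{fp}_r(W_0,K)<1/n\le\mu$.

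On the whole segment from $W_0$ to $W$, the pair $\{u,v\}$ carries weight above $2/(n-1)$. By Lemma 3, the fixation probability never equals $\mu$ on this segment. By continuity, it stays below $\mu$. ∎

**Corollary 1.** If $W$ is the kernel of a connected undirected graph that is not complete, then
$$\operatorname{fp}_1(W,K)<\frac1n<\operatorname{fp}_1(K,W).$$
Hence $(K,K)$ is the unique equilibrium, pure or mixed, of the game in which both types choose connected undirected graphs, the mutant maximizing $\operatorname{fp}_1$ and the resident minimizing it.

*Proof.* A missing edge rules out pair-uniformity, so both theorems are strict. Thus $(K,K)$ is a saddle point with value $1/n$. A mixed strategy that uses any other graph does strictly worse than this value against $K$, so it is not optimal. ∎

**Self-loops and node-dependent fitness.** The bound of Theorem 2 persists if the mutant kernel has self-loops. Moving the weight of a loop to other nodes only adds mutant birth events. If all other events are shared, the original mutant set stays inside the new one. The bound also covers node-dependent mutant fitnesses that are at most $r$, since a fitness deficit is equivalent to a self-loop, as in the Loopy process of Petsinis *et al.* [2024].

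**The potentials.** It remains to prove Lemma 3. Fix $i=1$ and write $s=r-1\ge0$. From (2) and (3),
$$D_k=\frac{r^{k-1}[n-k]}{[n]},\qquad \beta_k=\frac{n-1+\theta_{n-k}}{k-1},\qquad\text{where }\theta_j=\frac{j}{r[j]}.$$
Let
$$\lambda_k=\frac1{n-1+\theta_{n-k}},\qquad h_k(y)=\mu(k-1)\int_1^y\frac{dx}{(1+sx)^k}.$$
We choose $\Psi_1=0$ and
$$\Psi_k(t)=\int_1^t h_k(x^{\lambda_k})\,dx\qquad(2\le k\le n-1).$$
Abbreviate $\Psi=\Psi_2$ and $\lambda=\lambda_2<1/(n-1)$. Then
$$\Psi''(t)=\frac{\lambda\mu\,t^{\lambda-1}}{(1+st^\lambda)^2},$$
which is positive and strictly decreasing. The Appendix verifies the following properties.

**Lemma 4.** These potentials satisfy:

1. $\Psi_k^+(t)=\int_1^th_{k+1}(x^{\lambda_k})\,dx\ \ge\Psi_{k+1}(t)$ for $2\le k\le n-1$.
2. $R_k\ge0$ for $3\le k\le n-1$.
3. $R_2\ge s\Psi$ on $[1,\infty)$, and $R_2\ge s\frac{n-2}{n}\Psi$ on $[0,1]$.

On level 1 we have $\mathcal E_1=\mathcal A_1=0$ and $R_1=-r\Psi$. With $U=rD_1$, Lemmas 2 and 4 give
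$$\mu-p\ \ge\ \mathcal E_2+\mathcal A_2+D_2\,\mathbb E_2R_2(g)-U\,\mathbb E_1\Psi(g).\tag{6}$$
The first three terms on the right are nonnegative. We show that they outweigh the last one.

**Entropy inequalities.** We need four facts about potentials, also proved in the Appendix. The first is known [Bauschke and Borwein, 2001; Chafaï, 2004], and the second is a variant of the inequality of Han [1978].

**Lemma 5.** Let $\Phi$ be a potential such that $\Phi''$ is positive and decreasing, $t\Phi''(t)$ is nondecreasing, and $1/\Phi''$ is concave. Put $F_t(a)=B_\Phi(a,t)+\frac12\Phi(a)$.

1. $B_\Phi$ is jointly convex.
2. Let $\eta\ge0$ be a function on level $k$. Extend it to each smaller set by averaging over its supersets on level $k$. Then the sequence $\mathbb E_j\Phi(\eta)$, $0\le j\le k$, is convex.
3. If $t\le1$, then $F_t(a)\ge\frac13\Phi(t)$ for all $a\ge0$.
4. If $t\ge1$, then $F_t(a)\ge\frac at\,\Phi\big(\frac{1+t}2\big)$ for all $a\ge0$.

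**Lemma 6.** Suppose that $p=\mu$ and that $g$ is not identically $1$ on level 2. Then
$$U\,\mathbb E_1\Psi(g)<\mathcal E_2+\mathcal A_2+D_2\,\mathbb E_2R_2(g).$$

*Proof.* Let $\gamma=D_2/(1+D_2)$. By (2), $U=D_2+\mu$ and $(r+1)D_1=1+D_2$, so
$$D_2/\gamma=(1+1/r)\,U.\tag{7}$$
The number $D_2$ is the share of the middle $n-2$ terms in the sum $[n]$. As $j\mapsto r^j$ is convex, $D_2\le(n-2)/n$. Hence $\gamma\le\frac{n-2}{2(n-1)}<\frac12$. For $n\ge4$ we also have
$$\frac{D_3}{D_2}=1-\frac1{[n-2]}\ge\frac{n-3}{n-2}\ge\frac{3(n-2)}{4(n-1)}\ge\frac32\gamma.\tag{8}$$

*Step 1: singletons are averages of pairs.* Write $g(u)$ for $g(\{u\})$. Equation (1) at $\{u\}$ reads
$$(1+D_2)\,g(u)=1+\frac{D_2}{n-1}\sum_{v\ne u}g(\{u,v\}).$$
So $g(u)$ is the average of $\hat g:=1+\gamma(g-1)$ over the pairs containing $u$.

Extinction occurs at rate 1 from each singleton, so $1-p=D_1\,\mathbb E_1g$. Since $p=\mu$, we get $\mathbb E_1g=1$, and then $\mathbb E_2g=1$. In particular, some pair has $g<1$.

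*Step 2: the contribution of $R_2$.* Every potential $\Lambda$ with strictly decreasing second derivative satisfies
$$\Lambda(1+\gamma(t-1))\le\gamma\Lambda(t)\ \ (t\ge1),\qquad \Lambda(1+\gamma(t-1))<\gamma^2\Lambda(t)\ \ (t<1).\tag{9}$$
The first inequality is convexity. The second follows from
$$\Lambda(t)=(1-t)^2\int_0^1(1-x)\,\Lambda''(1-x(1-t))\,dx.$$
Combining (7), Jensen's inequality, (9), Lemma 4(3) and $\gamma\le(n-2)/n$, we obtain
$$s\Big(1+\frac1r\Big)U\,\mathbb E_1\Psi(g)\le\frac{sD_2}{\gamma}\,\mathbb E_2\Psi(\hat g)\le D_2\,\mathbb E_2R_2(g).\tag{10}$$
The last inequality is strict when $s>0$. This proves the lemma for $s\ge1$, so assume $0\le s<1$ from now on.

*Step 3: a comparison potential.* We claim that $g\le4^{n-1}$ on the levels up to 3. On levels 1 and 2 this holds because $g$ has mean 1. For $n\ge4$, the chain jumps from level 3 to level 2 no more often than from level 2 to level 3. Since $b\le2$ on pairs and $d_2\ge4/3$,
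$$D_3\,\mathbb E_3g\le 2rD_2/d_2\le3D_2\le6D_3.$$
Thus $g\le6\binom n3\le n^3\le4^{n-1}$ on level 3.

Define a potential $\Phi$ by
$$\Phi''(t)=\frac{\lambda\mu}{t^{1-\lambda}+(2s+4s^2)\,t}.$$
It satisfies (9) and the hypotheses of Lemma 5. For $0<t\le4^{n-1}$ we have $y:=t^\lambda\le4$, and
$$1-\frac{\Phi''(t)}{\Psi''(t)}=\frac{s^2y(4-y)}{1+2sy+4s^2y}\in[0,s],$$
where the upper bound uses $sy(2-y)\le1$. Hence $B_\Phi\le B_\Psi$ and $\Phi\ge(1-s)\Psi$ for arguments in $[0,4^{n-1}]$. Put $H=\mathbb E_1\Phi(g)$.

*Step 4: an inequality for each pair.* Fix $S=\{u,v\}$, and let $t=g(S)$ and $\omega_{uv}=\frac{n-1}2\,U\,W(u,v)$. For $n\ge4$, let $c(S)$ be the average of $g$ over the triples containing $S$. Multiplying (1) by $\binom n2$ and using $q(S)\ge d_2$ gives
$$\omega_{uv}\,g(u)+\omega_{vu}\,g(v)+D_3\,c(S)\ge D_2\,t.\tag{11}$$
Define
$$Q(S)=\omega_{uv}F_t(g(u))+\omega_{vu}F_t(g(v))+D_3F_t(c(S)).$$
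For $n=3$, the term $D_3c(S)$ is absent from (11). In that case we replace the last term of $Q(S)$ by $rD_2b(S)\Psi_2^+(t)\ge0$, whose average over pairs is $\mathcal A_2$.

We claim that
$$Q(S)\ge\frac{D_2}{2\gamma}\,\Phi(\hat g(S)),\quad\text{with strict inequality if }t<1.\tag{12}$$
For $t\ge1$, Lemma 5(4) and (11) give $Q(S)\ge D_2\Phi(\frac{1+t}2)$. Then (12) follows from convexity, as $2\gamma<1$.

For $t<1$, by (9) it suffices to show $Q(S)\ge\frac12\gamma D_2\Phi(t)$. If $n\ge4$, this follows from Lemma 5(3) and (8). If $n=3$, then $\omega_{uv}+\omega_{vu}=Uw(S)\ge D_2w(S)$. Moreover $rh_3'\ge h_2'$ on $[0,1]$, so $r\Psi_2^+(t)\ge\Psi(t)\ge\Phi(t)$. Since $w(S)+b(S)=2$, Lemma 5(3) gives $Q(S)\ge\frac23D_2\Phi(t)$, which is enough.

Lemma 5(2), applied to $\hat g$, gives $\mathbb E_2\Phi(\hat g)\ge2H$, because $\hat g$ has mean 1. Averaging (12) and using (7), we conclude that
$$\mathbb E_2Q>(1+1/r)\,UH.\tag{13}$$

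*Step 5: an upper bound on $\mathbb E_2Q$.* Split $\mathcal E_2=\mathcal E_2^\uparrow+\mathcal E_2^\downarrow$ according to whether the jump comes from level 1 or level 3. The rows of $W$ sum to 1 and $B_\Phi\le B_\Psi$. So the first two terms of $Q$ average to at most $\mathcal E_2^\uparrow+\frac12UH$.

For $n\ge4$, let $\bar B$ be the average of $B_\Phi(g(T),g(S))$ over all triples $T$ and pairs $S\subset T$. Then $D_3\bar B\le\mathcal E_2^\downarrow$. Let $H_0,\dots,H_3$ be the sequence of Lemma 5(2) for the restriction of $g$ to level 3, so that $H_2=\mathbb E_2\Phi(c)$. We have
$$\bar B=H_3-H_2+\mathbb E_2B_\Phi(c,g),\qquad H_3-H_2\ge\tfrac12(H_2-H_0),\qquad \bar B\ge B_\Phi(\mathbb E_3g,1)=H_0.$$
These follow, in order, from the definition of $B_\Phi$, from Lemma 5(2), and from Lemma 5(1) with $\mathbb E_2g=1$. Together they give
$$\mathbb E_2\big[B_\Phi(c,g)+\tfrac12\Phi(c)\big]\le\bar B+\tfrac12H_0\le\tfrac32\bar B.$$
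Therefore, for every $n\ge3$,
$$\mathbb E_2Q\le\tfrac32(\mathcal E_2+\mathcal A_2)+\tfrac12UH.$$
Comparing with (13) and using $H\ge(1-s)\mathbb E_1\Psi(g)$, we obtain
$$\mathcal E_2+\mathcal A_2>\Big(1-\frac{2s}{3r}\Big)UH\ge\Big(1-s-\frac sr\Big)U\,\mathbb E_1\Psi(g).$$
Adding (10) completes the proof. ∎

*Proof of Lemma 3.* Assume $p=\mu$. By (6) and Lemma 6, we have $g=1$ on level 2. Equation (1) at the singletons then gives $g=1$ on level 1. Now (6) forces $\mathcal E_2=0$. For $n\ge4$, strict convexity of $\Psi$ then gives $g=1$ on level 3. Comparing (1) with (5) at each pair $S$ yields $e(S)=0$, so $W$ is pair-uniform. ∎

## 6 Conclusion

We showed that no dispersal pattern outcompetes uniform dispersal at equal fitness, in either direction of invasion and at any population size. This solves the problem posed by Tkadlec *et al.* [2023] and determines the equilibrium of the neutral game of Melissourgos *et al.* [2022] on undirected graphs. For mutants facing a well-mixed population, the same conclusion holds at every fitness $r\ge1$.

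Two questions remain. Does Theorem 2 hold for $r<1$? And is $\operatorname{fp}_r(K,W)\ge\operatorname{fp}_r(K,K)$ for all $W$ when $r\ne1$? Positive answers would make two complete graphs an equilibrium at every fitness.

## A Appendix

We begin with two elementary estimates used in the proof of Lemma 4.

**Lemma 7.** For $j\ge1$, we have $0\le\theta_j-\theta_{j+1}\le\dfrac{s}{r(r+1)}$.

*Proof.* Let $P=\sum_{m=0}^{j-1}(m+1)r^m$. Then
$$\theta_j-\theta_{j+1}=\frac{jr^j-[j]}{r[j][j+1]}=\frac{sP}{r[j][j+1]}.$$
Moreover, $[j][j+1]=\sum_{m=0}^{j-1}(m+1)(r^m+r^{2j-1-m})\ge(1+r)P$. ∎

**Lemma 8.** Let $\varphi$ be integrable on $(0,1)$ with $\int_0^1\varphi\ge0$. Suppose that $\varphi\le0$ to the left of some $y_0\in[0,1]$ and $\varphi\ge0$ to its right. Then $\int_x^1a(y)\varphi(y)\,dy\ge0$ for every $x\in[0,1]$ and every nondecreasing $a\colon[0,1]\to[0,\infty)$.

*Proof.* The function $\tilde a=a\mathbf 1_{[x,1]}$ is nondecreasing, so $\tilde a\varphi\ge\tilde a(y_0)\varphi$ pointwise. Now integrate. ∎

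*Proof of Lemma 4.* Fix $k$, and write $y=t^{\lambda_k}$ and $z=1/(1+sy)$. Note that $1-z=syz$ and that $yz$ increases with $y$. For every $j\ge1$,
$$h_{j+1}(y)-h_j(y)=\mu yz^j-\Delta_j.\tag{14}$$
Indeed, both sides vanish at $y=1$ and have derivative $\mu(jz^{j+1}-(j-1)z^j)$.

*Item 1.* Since $\beta_k\lambda_k(k-1)=1$, equations (4) and (14) give
$$(\Psi_k^+)'(t)=h_k(y)+\mu yz^k-\Delta_k=h_{k+1}(y).$$
This proves the formula, and it shows that $\Psi_{n-1}^+\ge0=\Psi_n$. For $k\le n-2$, Lemma 7 gives $\lambda_{k+1}\le\lambda_k$. As $h_{k+1}$ is increasing, $\Psi_k^+-\Psi_{k+1}$ is nonincreasing on $[0,1]$ and nondecreasing on $[1,\infty)$. It vanishes at $1$, so it is nonnegative.

*Item 2.* By (14) and $\Delta_{k-1}=r\Delta_k$,
$$(r+1)h_k(y)-rh_{k+1}(y)-h_{k-1}(y)=\mu s\,y(y-1)z^k.\tag{15}$$
Put $m=k-2\ge1$, $\varepsilon=\lambda_{k-1}/\lambda_k-1$ and $\delta=m\varepsilon$. By Lemma 7,
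$$0\le\delta=\frac{(k-2)(\theta_{n-k}-\theta_{n-k+1})}{n-1+\theta_{n-k+1}}\le\frac{s}{r(r+1)}<1.\tag{16}$$
Since $\Psi_{k-1}'(t)=h_{k-1}(y^{1+\varepsilon})$, equation (15) yields
$$\frac{R_k'(t)}\mu=s\,y(y-1)z^k-m\int_y^{y^{1+\varepsilon}}\frac{dx}{(1+sx)^{m+1}}.\tag{17}$$
Also $R_k(1)=0$. If $s=0$, then $\varepsilon=0$ and $R_k=0$. So assume $s>0$.

Suppose first that $t>1$. Let $X=(1-z)(y-1)$ and $\tilde z=1/(1+sy^{1+\varepsilon})$. The first term in (17) is $z^{m+1}X$, and the subtracted term is $(z^m-\tilde z^m)/s$. By Jensen's and Bernoulli's inequalities,
$$(z/\tilde z)^m=\big(z+(1-z)y^\varepsilon\big)^m\le z+(1-z)y^\delta\le1+\delta X.$$
So the subtracted term is at most $\dfrac{z^m\delta X}{s(1+\delta X)}$, and $R_k'(t)\ge0$ whenever $\delta(1-szX)\le sz$. This condition holds by (16), because
$$1-szX=1-(1-z)(1-rz)\le(1+r)z.$$
Hence $R_k\ge0$ on $[1,\infty)$.

Suppose next that $0<t<1$. For $x\le y$ we have $x/(1+sx)\le yz$, and also $rz\ge1$. Therefore
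$$m\int_{y^{1+\varepsilon}}^y\frac{dx}{(1+sx)^{m+1}}\le(yz)^{m+1}\big(y^{-m-\delta}-y^{-m}\big)\le r\,yz^k(y^{-\delta}-1).$$
Thus $-R_k'(t)\ge\mu yz^k\varphi(y)$, where $\varphi(y)=s(1-y)-r(y^{-\delta}-1)$. Integrating and changing variables, we get for $0\le t\le1$
$$R_k(t)\ge\frac\mu{\lambda_k}\int_{t^{\lambda_k}}^1(yz)^k\,y^{1/\lambda_k-k}\,\varphi(y)\,dy.$$
The weight in front of $\varphi$ is nondecreasing, as $1/\lambda_k\ge n-1\ge k$. The function $\varphi$ is concave with $\varphi(1)=0$, so it has the sign pattern required in Lemma 8. Finally,
$$\int_0^1\varphi=\frac s2-\frac{r\delta}{1-\delta}$$
is nonnegative exactly when $\delta\le s/(3r-1)$. This follows from (16) and $r(r+1)\ge3r-1$. Lemma 8 now gives $R_k(t)\ge0$.

*Item 3.* We have $\Psi'(t)=h_2(y)=\mu(y-1)z/r$. Since $\Psi_1=0$ and $h_1=0$, equation (15) with $k=2$ gives
$$R_2'(t)=s\cdot ryz\cdot\Psi'(t).$$
For $t\ge1$ we have $ryz\ge1$, so $R_2\ge s\Psi$. For $t\le1$ we have $ryz\ge y$, so
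$$R_2(t)-s\,\frac{n-2}n\,\Psi(t)\ge\frac{s\mu}{r\lambda}\int_{t^\lambda}^1yz\,y^{1/\lambda-n+1}\,\varphi(y)\,dy,$$
where now $\varphi(y)=\big(y-\frac{n-2}n\big)(1-y)\,y^{n-3}$. The weight is nondecreasing and $\int_0^1\varphi=0$, so Lemma 8 applies again. ∎

*Proof of Lemma 5.*

*Item 1.* For $a,t>0$,
$$B_\Phi(a,t)=\int_0^1(1-x)\,(a-t)^2\,\Phi''\big(t+x(a-t)\big)\,dx.$$
Each integrand is the square of a linear function divided by a positive concave function, and is therefore convex in $(a,t)$. The boundary cases follow by continuity.

*Item 2.* Write $H_j=\mathbb E_j\Phi(\eta)$, and $T+u$ for $T\cup\{u\}$. For $|T|=j<k$, the value $\eta(T)$ is the average of $\eta(T+u)$ over $u\notin T$. Hence $H_{j+1}-H_j$ is the average of $B_\Phi(\eta(T+u),\eta(T))$ over all such $T$ and $u$.

Let $j+2\le k$. Fix $T$ and $u$, and let $\bar\eta$ be the average of $\eta(T+v)$ over $v\notin T+u$. By Item 1, the average over these $v$ of $B_\Phi(\eta(T+v+u),\eta(T+v))$ is at least $B_\Phi(\eta(T+u),\bar\eta)$. This in turn is at least $B_\Phi(\eta(T+u),\eta(T))$, since $\eta(T)$ lies between $\eta(T+u)$ and $\bar\eta$. Averaging over $T$ and $u$ gives $H_{j+2}-H_{j+1}\ge H_{j+1}-H_j$.

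For the last two items, note that $B_\Phi(a,t)$ is the integral of $|a-x|\,\Phi''(x)$ over the interval between $a$ and $t$, and that $\Phi(a)=B_\Phi(a,1)$. So both inequalities are linear in $\Phi''$, and their left sides are monotone in $\Phi''$. Also, $F_t(a)$ is convex in $a$.

*Item 3.* Setting $\Phi''=0$ on $(1,\infty)$ leaves the right side unchanged and cannot increase the left side. What remains of $\Phi''$ is a nonnegative mixture of the indicators $\mathbf 1_{(0,\xi)}$ with $\xi\le1$. It therefore suffices to treat $\Phi(a)=\frac12(\xi-a)_+^2$.

If $t\ge\xi$, the right side is zero. Otherwise, for $a\le\xi$,
$$F_t(a)=\tfrac12(a-t)^2+\tfrac14(\xi-a)^2.$$
This has a local minimum at $a=(2t+\xi)/3$, which is global by convexity. Its value is $\frac16(\xi-t)^2=\frac13\Phi(t)$.

*Item 4.* In the same way, we may set $\Phi''=0$ on $(0,1)$. As $x\Phi''(x)$ is nondecreasing, what remains is a nonnegative mixture of the functions $\mathbf 1_{(\xi,\infty)}(x)/x$ with $\xi\ge1$. So it suffices to treat
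$$\Phi(a)=\xi\,\psi(a/\xi)\,\mathbf 1[a\ge\xi],\qquad\text{where }\psi(a)=a\ln a-a+1.$$
If $t\le\xi$, the right side is zero. Otherwise we bound $\Phi(\frac{1+t}2)\le\Phi(\frac{\xi+t}2)$ and rescale to $\xi=1$.

Let $a_0=(2t+1)/3>1$ and $\ell(t)=\frac32\ln a_0-\ln t$. For $a\ge1$,
$$F_t(a)=\tfrac32\,a_0\,\psi(a/a_0)+a\,\ell(t).$$
Thus the line $a\mapsto a\,\ell(t)$ is tangent to $F_t$ at $a_0$, and convexity gives $F_t(a)\ge a\,\ell(t)$ for all $a\ge0$.

It remains to show that $t\,\ell(t)\ge\psi(\frac{1+t}2)$ for $t\ge1$. Both sides and their first derivatives vanish at $t=1$. Their second derivatives differ by
$$\frac{2t^2+2t-1}{t(2t+1)^2}-\frac1{2(1+t)}=\frac{4t^2+t-2}{2t(1+t)(2t+1)^2}>0.\qquad∎$$
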